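\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{booktabs,colortbl,xspace,enumitem}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amssymb,amsthm,pifont}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,citecolor=Blue,linkcolor=Blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cmark}{\ding{51}}
\newcommand{\xmark}{\ding{55}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nash}{\ensuremath{\mathsf{NASH}}\xspace}
\newcommand{\cut}{\ensuremath{\mathsf{CUT}}\xspace}
\newcommand{\fut}{\ensuremath{\mathsf{FUT}}\xspace}
\newcommand{\map}{\ensuremath{\mathsf{MP}}\xspace}
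\newcommand{\tp}{\ensuremath{\mathsf{TP}}\xspace}

\title{Efficient and Monotonic Budget Division\\ Beyond the Linear Fairness Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how fair a rule for approval-based budget division can be if it must be Pareto efficient and monotonic, so that an additional approval never lowers a candidate's share. The best known guarantee for $n$ voters is an approximation ratio of $\Theta(n)$ to average fair share (AFS) and core, which already follows from giving each voter utility $1/n$. We show that this linear ratio is unavoidable for efficient rules that always fund the approval winner, but not in general. Our main result is the threshold payment rule, which is efficient, monotonic, and decomposable, and which satisfies $O(n^{3/4})$-AFS and $O(n^{3/4})$-core for any number of candidates. We also show that constant ratios are possible under an arbitrarily small relaxation of monotonicity. For every $\varepsilon\in(0,\frac12]$, there is an efficient rule that satisfies $\frac2\varepsilon$-AFS and $\frac2\varepsilon$-core, and under which additional approvals cost a candidate at most an $\varepsilon$ fraction of its share.
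\end{abstract}

\textbf{JEL Classification code:} D7

\section{Introduction}

Consider a foundation that splits its annual budget among charities after asking each member which charities they approve. The foundation will have to defend the result against three complaints. The members may point to another split that some of them prefer and none of them finds worse. A large group with a common cause may point out that it received almost nothing. And a charity may discover that it would have received more money if fewer members had approved it. The axioms that rule out these complaints are \emph{efficiency}, \emph{fairness}, and \emph{monotonicity}. This paper studies whether they can be met together in the model of \citet{BMS05}.

We measure fairness by the approximation ratios to \emph{average fair share (AFS)} and \emph{core} \citep{ABM20,ALL24}. Any two of the three goals can then be reached. The Nash product rule (\nash) is efficient and satisfies AFS and core \citep{ABM20}, but it is not monotonic \citep{BBPS21}. The maximum payment rule (\map) is monotonic and satisfies $2$-AFS and $\Theta(\log n)$-core, but it is not efficient \citep{ALL24}. The fair utilitarian rule (\fut) is efficient and monotonic \citep{BBPS21}, but its ratios to AFS and core are in $\Theta(n)$ \citep{ALL24}. Up to a constant, this last guarantee is the trivial one: under \fut, a third of the electorate can agree on a candidate and still get only utility $\frac1n$ each.

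\citet{ALL24} close their paper by asking for payment schemes similar to \map that are approximately fair and also efficient. Since \nash already has these two properties, the question is most interesting when we keep the monotonicity of \map. To our knowledge, it has been open whether an efficient and monotonic rule can have any approximation ratio in $o(n)$.

The usual tools do not help here. Averaging rules preserves monotonicity but destroys efficiency. Applying a Pareto improvement to the outcome of a monotonic rule need not preserve monotonicity. Finally, the shares must add up to exactly one, so whatever we add to one candidate to repair a violation has to be taken from another.

\paragraph{Contributions}
We first explain the linear ratio of \fut. An efficient rule that gives any positive share to the approval winner has ratio $\Omega(n)$ to AFS and core (Proposition~\ref{prop:barrier}). Hence, no payment scheme that starts like \map and never revokes a payment can be efficient and have a sublinear ratio, however it continues.

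Our main result is that the linear barrier can be overcome without weakening any axiom. We introduce the \emph{threshold payment rule} (\tp) and prove that it is efficient, monotonic, and decomposable, and that it satisfies $54n^{3/4}$-AFS and $54n^{3/4}$-core (Theorem~\ref{thm:main}). The rule maximizes a smoothed Nash welfare, but it does not return the maximizer. Instead, each voter asks how much welfare would be lost if one of her approved candidates were held below a small threshold, and she pays for the candidates for which this loss is largest. The heart of the proof is that an additional approval never moves a candidate down in these rankings, provided that the thresholds are small enough.

Secondly, we show that the remaining polynomial loss disappears when monotonicity is relaxed slightly. We prove that additional approvals can at most halve a candidate's share under \nash. From this, we derive efficient rules that satisfy $\frac2\varepsilon$-AFS and $\frac2\varepsilon$-core, and that are monotonic up to a factor of $1-\varepsilon$ (Theorem~\ref{thm:approx}). Table~\ref{tab:overview} summarizes our results.

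Our results do not settle the trade-off completely. We do not know whether an efficient and exactly monotonic rule can have a constant ratio. Moreover, Theorem~\ref{thm:main} is an asymptotic possibility result: \tp is more involved than \map, and we make no claims about its population consistency or running time.

\begin{table}
\centering
\begin{tabular}{@{}lcccc@{}}
\toprule
& Efficiency & Monotonicity & $\alpha$-AFS & $\alpha$-core\\
\midrule
\nash & \cmark & \cellcolor{black!15} up to a factor $\frac12$ & $1$ & $1$\\
\map & \xmark & \cmark & $2$ & $\Theta(\log n)$\\
\fut & \cmark & \cmark & $\Theta(n)$ & $\Theta(n)$\\
\rowcolor{black!15} \tp (Theorem~\ref{thm:main}) & \cmark & \cmark & $O(n^{3/4})$ & $O(n^{3/4})$\\
\rowcolor{black!15} $f_\varepsilon$ (Theorem~\ref{thm:approx}) & \cmark & up to a factor $1-\varepsilon$ & $2/\varepsilon$ & $2/\varepsilon$\\
\bottomrule
\end{tabular}
\caption{Guarantees of distribution rules. The shaded entries are proved in this paper. The others are due to \citet{ABM20}, \citet{BBPS21}, and \citet{ALL24}.}
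\label{tab:overview}
\end{table}

\paragraph{Related Work}
The model and the rule \fut go back to \citet{BMS02,BMS05}. \citet{BBPS21} proved that an efficient and strategyproof rule cannot guarantee every voter positive utility, which strengthened results of \citet{BMS05} and \citet{Dud15}. They also showed that \fut escapes this impossibility when strategyproofness is weakened to monotonicity. Our main theorem improves the fairness guarantee available under this weakening. The second phase of \tp is the weight-raising procedure of \fut, started from different weights.

The approximate versions of AFS and core that we use, and the analysis of \map and \fut in terms of them, are due to \citet{ALL24}. For further properties of \nash, see \citet{FGM16} and \citet{BBG22}. Recently, \citet{ALV26} showed that a voter can at most double her utility by manipulating \nash. Proposition~\ref{prop:nash} is a counterpart of their result for candidates, and both rest on the first-order optimality condition of \nash.

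Two further ideas come from mechanism design. Evaluating a participant by the optimal welfare in its absence is the idea of the pivot mechanism \citep{Cla71}, which \citet{CGG13} applied to Nash welfare. We apply it to candidates and replace absence by an upper bound on funding. In Section~\ref{sec:approx}, we replace a non-monotonic allocation by a monotonic envelope, which is loosely analogous to ironing \citep{Mye81}.

\section{Model and Axioms}\label{sec:model}

There are $n$ voters $N=\{1,\dots,n\}$ and $m$ candidates $C$. Ties are broken by a fixed order on $C$. A \emph{profile} $\A=(A_i)_{i\in N}$ lists a non-empty ballot $A_i\subseteq C$ for each voter, and $N_x=\{i\in N\colon x\in A_i\}$ denotes the set of voters who approve $x$. For $z\in\mathbb R^C$ and $X\subseteq C$, we write $z(X)=\sum_{x\in X}z_x$. We denote the unit vector of $x$ by $e_x$ and let $(r)^+=\max\{r,0\}$.

A \emph{distribution} is a vector $p\in\mathbb R_{\ge0}^C$ with $p(C)=1$, and it gives voter $i$ the utility $u_i(p)=p(A_i)$. A \emph{distribution rule} $f$ maps each profile to a distribution, and $f(\A,x)$ is the share of $x$. A rule satisfies a property of distributions if its outcome does so for every profile.

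\subsection{Efficiency and Monotonicity}

\begin{definition}[Efficiency]
A distribution $p$ is \emph{efficient} if there is no distribution $q$ with $u_i(q)\ge u_i(p)$ for all voters $i$ and $u_i(q)>u_i(p)$ for some voter $i$.
\end{definition}

We will use the standard certificate for efficiency. Given weights $\lambda_i>0$, the \emph{score} of a candidate $x$ is $\sum_{i\in N_x}\lambda_i$. If $p$ only funds candidates of maximal score, then it maximizes $\sum_i\lambda_iu_i$ and is therefore efficient.

\begin{definition}[Monotonicity]
Let $\beta\in(0,1]$. A rule $f$ is \emph{$\beta$-monotonic} if $f(\A^+,x)\ge\beta f(\A,x)$ whenever $\A^+$ arises from $\A$ by adding $x$ to some ballots. It is \emph{monotonic} if it is $1$-monotonic.
\end{definition}

To verify monotonicity, it suffices to add $x$ to one ballot at a time.

\subsection{Fairness}

A distribution $p$ is \emph{decomposable} if $p=\frac1n\sum_{i\in N}w_i$ for distributions $w_i$ with $w_i(A_i)=1$. This guarantees each voter a utility of at least $\frac1n$. The next two axioms protect groups.

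\begin{definition}[$\alpha$-AFS]
A distribution $p$ satisfies \emph{$\alpha$-AFS} if $\sum_{i\in S}u_i(p)\ge\frac{|S|^2}{\alpha n}$ for every group $S\subseteq N$ whose members approve a common candidate.
\end{definition}

\begin{definition}[$\alpha$-core]
A distribution $p$ satisfies \emph{$\alpha$-core} if there are no group $S\subseteq N$ and distribution $q$ such that $\frac{|S|}{n}u_i(q)\ge\alpha\, u_i(p)$ for all $i\in S$, with a strict inequality for some $i\in S$.
\end{definition}

The rule \nash returns a distribution $p$ that maximizes $\prod_i u_i(p)$. If there are several, we take the lexicographically largest. \citet{ABM20} showed that \nash satisfies $1$-AFS and $1$-core. All utilities under $p$ are positive, and the first-order optimality condition states that
\begin{equation}\label{eq:pf}
\sum_{i\in N}\frac{u_i(q)}{u_i(p)}\le n\qquad\text{for all distributions }q.
\end{equation}
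As equality holds for $q=p$, all candidates funded by $p$ have maximal score for the weights $1/u_i(p)$.

\section{A Barrier for Existing Payment Schemes}\label{sec:barrier}

Both \map and \fut begin by funding a candidate with the most approvals, and they never take this money back. We show that this first step alone is incompatible with efficiency and a sublinear approximation ratio.

\begin{proposition}\label{prop:barrier}
Let $f$ be an efficient rule that gives a positive share to the most approved candidate whenever this candidate is unique. For $n=3k+1$ voters, $f$ fails $\alpha$-AFS and $\alpha$-core for all $\alpha<\frac{k^2}{4n}$.
\end{proposition}

\begin{proof}
Let $C=\{a,b,x_1,\dots,x_k\}$ and $X=\{x_1,\dots,x_k\}$, and consider the following profile.
\begin{itemize}
\item For each $j\le k$, one voter reports $\{b,x_j\}$. Let $S$ be the set of these $k$ voters.
\item For each $j\le k$, two voters report $\{a\}\cup(X\setminus\{x_j\})$.
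\item One voter reports $\{a\}\cup X$.
\end{itemize}
Candidate $a$ has $2k+1$ approvals, each $x_j$ has $2k$, and $b$ has $k$. So the chosen distribution $p$ has $p_a>0$.

Suppose that also $p_b>0$. For small $\eta>0$, take $(k-1)\eta$ from $a$ and $\eta$ from $b$, and give $\eta$ to each $x_j$. The last voter gains $\eta$ and all other utilities stay the same, contradicting efficiency. Hence $p_b=0$ and $\sum_{i\in S}u_i(p)=p(X)\le1$.

Since all voters in $S$ approve $b$, $\alpha$-AFS requires that $\alpha\ge k^2/n$. Moreover, at least $k/2$ voters in $S$ have utility at most $2/k$. By deviating to $b$, they witness a violation of $\alpha$-core for all $\alpha<\frac{k^2}{4n}$.
\end{proof}

\section{Threshold Payment Rule}\label{sec:tp}

Proposition~\ref{prop:barrier} shows that a rule has to take the needs of all groups into account before it commits to any candidate. We will use a welfare function for this purpose.

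The starting point is the following observation. Rank the candidates by the optimal welfare that can be reached without them, from lowest to highest. If $x$ gains an approval, its own value does not change and the other values can only increase, so $x$ does not move down. Letting each voter pay for her first approved candidate in this ranking is thus monotonic. However, this ranking ignores how much funding a candidate deserves, so the payments of a large group may be scattered over many minor candidates. To prevent this, we will not remove a candidate but hold it below a threshold. The difficulty is that the resulting value does depend on the candidate's own approvals.

\subsection*{Smoothed Nash Welfare}

We fix the parameters
\[
d=n^{3/4},\qquad c=\frac1{25},\qquad \tau=\frac{c\,d}{\sqrt n}.
\]
Since $1\le d\le n$, it holds that $\tau\le cd$ and $\tau^2\le c^2d$.

A \emph{plan} is a vector $z\in\mathbb R^C_{\ge0}$. Plans are auxiliary objects and are not normalized. We define
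\[
a_i(z)=d+z(A_i)\qquad\text{and}\qquad H(z)=\sum_{i\in N}\ln a_i(z)-z(C).
\]
The function $H$ is concave, and its partial derivatives are $\partial_xH(z)=\sum_{i\in N_x}1/a_i(z)-1$. Writing $\gamma(r)=r-1-\ln r\ge0$, we have for all plans $z,z'$ that
\begin{equation}\label{eq:bregman}
H(z')=H(z)+\nabla H(z)\cdot(z'-z)-\sum_{j\in N}\gamma\Big(\frac{a_j(z')}{a_j(z)}\Big).
\end{equation}
We will use the elementary bounds
\begin{equation}\label{eq:gamma}
\gamma(r)\ge\frac{(1-r)^2}{2}\ \text{ for }r\le1,\qquad
\frac{(1-1/r)^2}{2}\le\frac{(r-1)^2}{2r}\le\gamma(r)\le\frac{(r-1)^2}{2}\ \text{ for }r\ge1.
\end{equation}

We compare plans by their \emph{keys} $(H(z),z)$ in lexicographic order: a plan is \emph{better} than another if it has higher welfare, or the same welfare and a lexicographically larger vector. As $H(z)\to-\infty$ for $z(C)\to\infty$, every non-empty closed set of plans has a unique best element. Let $z^*$ denote the best of all plans. It satisfies
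\begin{equation}\label{eq:kkt}
\sum_{i\in N_x}\frac1{a_i(z^*)}\le1\quad\text{for all }x\in C,\text{ with equality if }z^*_x>0.
\end{equation}
Multiplying by $z_x^*$ and summing over $x$ shows that $z^*(C)=\sum_i z^*(A_i)/a_i(z^*)\le n$. By \eqref{eq:bregman}, all maximizers of $H$ have the same values $a_i$. We call voter $i$ \emph{covered} if $z^*(A_i)>0$.

\subsection*{Definition of the Rule}

The rule \tp determines a distribution $w_i$ over $A_i$ for each voter $i$ and returns $\frac1n\sum_iw_i$. It has two phases.

\paragraph{Phase 1: covered voters.}
Let $\psi(b)=\frac{\tau b}{d+b}$ for $b\ge0$. This function is increasing and concave, and $\psi(b)\le\min\{\tau,b\}$. An \emph{offer} to voter $i$ is a pair $(x,s)$ with $x\in A_i$ and $s\in\{0,\frac1m,\dots,\frac{m-1}m\}$. With each offer, we associate the closed convex set of plans
\[
R_i(x,s)=\big\{z\colon z_x\le s\cdot\psi\big(z(A_i\setminus\{x\})\big)\big\}.
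\]
The best plan in this set is the \emph{witness} of the offer. A covered voter $i$ sorts her offers from the worst witness to the best. She breaks ties by the order on $C$ and then in favor of smaller $s$. She accepts the first $m$ offers, and $w_i(x)$ is $\frac1m$ times the number of accepted offers of the form $(x,s)$.

\paragraph{Phase 2: uncovered voters.}
We give every voter the weight $\lambda_i=1/a_i(z^*)$. By \eqref{eq:kkt}, all scores are at most $1$. An uncovered voter is \emph{waiting} until she has paid, and all waiting voters start with the weight $1/d$. While some voter is waiting, we raise the common weight of the waiting voters, possibly by zero, until a candidate approved by one of them has score $1$. We select the first such candidate $x$ in the order on $C$. Each waiting voter $i\in N_x$ pays for it, that is, $w_i=e_x$, and her weight is not changed again.

\subsection*{Analysis}

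We call an offer $(x,s)$ to voter $i$ \emph{essential} if $z^*\notin R_i(x,s)$. Further, we call voter $i$ \emph{rich} if $z^*(A_i)\ge2d$ and \emph{poor} otherwise. Our first lemma relates the payments in Phase~1 to $z^*$.

\begin{lemma}\label{lem:offers}
Let $i$ be a covered voter.
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item All offers accepted by $i$ are essential. In particular, $w_i(x)>0$ implies $z^*_x>0$.
\item If $i$ is rich, then $w_i(x)\le\frac{2z_x^*}{\tau}+\frac1m$ for all $x\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Essential offers precede all others because the others have the witness $z^*$. Since $\psi(z^*(A_i\setminus\{x\}))\le z^*(A_i)$, the offer $(x,\frac jm)$ is essential whenever $j<mz_x^*/z^*(A_i)$. Each $x\in A_i$ thus has at least $mz^*_x/z^*(A_i)$ essential offers, so there are at least $m$ in total. This proves (1).

For (2), there is nothing to show if $x\notin A_i$ or $z_x^*\ge d$. Otherwise, $z^*(A_i\setminus\{x\})\ge d$ and hence $\psi(z^*(A_i\setminus\{x\}))\ge\tau/2$. The offer $(x,\frac jm)$ can then only be essential if $j<2mz^*_x/\tau$, which holds for at most $2mz_x^*/\tau+1$ values of $j$.
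\end{proof}

Now suppose that a voter $v$ adds a candidate $x\notin A_v$ to her ballot. We denote the new profile by $\A^+$ and its welfare function by $H^+$. The symbols $a_j$, $N_x$, $H$, and $z^*$ continue to refer to the old profile $\A$, so
\[
H^+(z)=H(z)+\ln\Big(1+\frac{z_x}{a_v(z)}\Big).
\]
The sets $R_i(\cdot,\cdot)$ of a voter $i\ne v$ are the same in both profiles. The next lemma is the core of our argument. Its proof is given in the appendix.

\begin{lemma}[No overtaking]\label{lem:key}
Let $(x,s)$ and $(y,t)$ be offers to a voter $i\in N_x$ with $y\neq x$. Write $R=R_i(x,s)$, $R'=R_i(y,t)$, and $\sigma(z)=s\,\psi(z(A_i\setminus\{x\}))$. Let $p$ and $q$ maximize $H$ on $R$ and $R'$, respectively. If
\[
p_x=\sigma(p),\qquad q_x\ge\sigma(q),\qquad q_x>0,\qquad\text{and}\qquad H(q)\ge H(p),
\]
then $\max_{z\in R'}H^+(z)>\max_{z\in R}H^+(z)$.
\end{lemma}

Informally, $q$ funds $x$ at least about as much as $p$, so it should gain at least as much from the new approval. This can fail because $v$ may be better off under $q$ than under $p$, which makes her new approval less valuable under $q$. The proof shows that this effect is of second order in $\tau$. It is outweighed by the additional gain from increasing $q_x$, which is allowed in $R'$ but is limited by the threshold in $R$.

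We are now ready to prove our main result.

\begin{theorem}\label{thm:main}
\tp satisfies the following properties:
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item Efficiency and decomposability.
\item $54n^{3/4}$-AFS and $54n^{3/4}$-core.
\item Monotonicity.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat the three statements in turn.\medskip

\noindent\textbf{Efficiency and decomposability:}
\tp is decomposable by definition. For efficiency, consider the weights at the end of Phase~2. They are positive, and no score exceeds $1$. A candidate $x$ funded in Phase~1 has $z^*_x>0$ by Lemma~\ref{lem:offers}. It thus has score $1$ initially by \eqref{eq:kkt}, and it keeps this score because all its supporters are covered. A candidate funded in Phase~2 has score $1$ when it is selected, and the weights of its supporters do not change afterwards. So all funded candidates have maximal score.\medskip

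\noindent\textbf{AFS and core:}
Let $f$ be the distribution chosen by \tp. Define $\beta_x=2z_x^*/\tau+1/m$ and $r=2n/\tau+1$, so that $\sum_x\beta_x\le r$. We first show that
\begin{equation}\label{eq:rich}
\sum_{i\in S}u_i(f)\ge\frac{|S|^2}{nr}\qquad\text{for every set $S$ of rich voters.}
\end{equation}
Let $W_x=\sum_{i\in S}w_i(x)$. Then $f_x\ge W_x/n$ and $\sum_xW_x=|S|$, and Lemma~\ref{lem:offers} gives $W_x\le\beta_x|S\cap N_x|$. By the Cauchy--Schwarz inequality,
\[
\sum_{i\in S}u_i(f)=\sum_{x\in C}|S\cap N_x|\,f_x\ge\frac1n\sum_{x\in C}\frac{W_x^2}{\beta_x}\ge\frac{|S|^2}{nr}.
\]
A poor voter has $1/a_i(z^*)>\frac1{3d}$, so \eqref{eq:kkt} implies that every candidate is approved by at most $3d$ poor voters. Moreover, every voter has utility at least $\frac1n$.

We set $\alpha=r+3d=53n^{3/4}+1\le54n^{3/4}$ and split a given group $S$ into its rich voters $S_1$ and its poor voters $S_2$. If the voters in $S$ approve a common candidate, then $|S_2|\le3d$. Using the Cauchy--Schwarz inequality again, we get
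\[
\sum_{i\in S}u_i(f)\ge\frac1n\Big(\frac{|S_1|^2}{r}+\frac{|S_2|^2}{3d}\Big)\ge\frac{|S|^2}{\alpha n}.
\]
This proves $\alpha$-AFS.

For core, suppose that $\frac{|S|}nu_i(q)\ge\alpha u_i(f)$ for all $i\in S$, with one strict inequality. Summing over $S_1$ and using $u_i(q)\le1$ and \eqref{eq:rich} yields $|S_1|\le r|S|/\alpha$. Summing over $S_2$ and using $\sum_{i\in S_2}u_i(q)\le3d$ yields $|S_2|\le3d|S|/\alpha$. One of these two inequalities is strict, so adding them gives the contradiction $|S|<|S|$.\medskip

\noindent\textbf{Monotonicity:}
Let voter $v$ add $x$ to her ballot. We show that no voter $i\in N_x$ pays less for $x$ in $\A^+$ than in $\A$. Observe first that $H^+$ and $H$ agree on plans with $z_x=0$. Consequently,
\begin{equation}\label{eq:positive}
\text{if }\max H^+>\max H,\text{ then all supporters of $x$ are covered in }\A^+.
\end{equation}
We distinguish three cases.\medskip

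\noindent\emph{Case 1: $z_x^*>0$.}
Here $H^+(z^*)>H(z^*)$, so every voter $i\in N_x$ is covered in both profiles. Let $(x,s)$ be an offer that $i$ accepts in $\A$. The sets $R_i(x,\cdot)$ are nested, so the offers of $x$ always appear in increasing order of $s$. It thus suffices to show that an offer $(y,t)$ with $y\ne x$ that comes after $(x,s)$ in $\A$ also does so in $\A^+$. Let $p$ and $q$ be the witnesses of $(x,s)$ and $(y,t)$ in $\A$, and define $R$, $R'$, and $\sigma$ as in Lemma~\ref{lem:key}. Then $q=p$ or $q$ is better than $p$.

If $s=0$, then $H^+=H$ on $R$, whereas $H^+\ge H$ on $R'$. So the best key in $R$ is unchanged and the best key in $R'$ does not decrease, which proves the claim.

If $s>0$, we verify the assumptions of Lemma~\ref{lem:key}. Clearly, $H(q)\ge H(p)$. The offer $(x,s)$ is essential, so $z^*$ is better than $p$. If $p_x<\sigma(p)$, a small step from $p$ towards $z^*$ would stay in $R$, and by concavity it would give a better plan. Hence $p_x=\sigma(p)$. Since $q=p$ or $q\notin R$, it follows that $q_x\ge\sigma(q)$.

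It remains to rule out that $q_x=0$. In this case, $\sigma(q)=0$ and $s>0$ imply $q(A_i)=0$. Thus $q\in R$, so $q=p$ maximizes $H$ on both $R$ and $R'$. Changing a coordinate of $q$ other than $x$ keeps the plan in $R$, and raising $q_x$ keeps it in $R'$. So $q$ satisfies the first-order conditions in every coordinate and maximizes $H$ globally. This is impossible because all maximizers have the same value $a_i$, while $q(A_i)=0<z^*(A_i)$. Lemma~\ref{lem:key} therefore applies and shows that $(y,t)$ comes after $(x,s)$ in $\A^+$.\medskip

In the remaining two cases, $z^*_x=0$. By Lemma~\ref{lem:offers}, only uncovered voters then pay for $x$ in $\A$. At $z^*$, the functions $H^+$ and $H$ have the same value and the same partial derivatives, except for
\[
g:=\partial_xH^+(z^*)=\partial_xH(z^*)+\frac1{a_v(z^*)}\le1.
\]

\noindent\emph{Case 2: $z^*_x=0$ and $g\le0$.}
Now $z^*$ also maximizes $H^+$, so Phase~2 starts with the same weights and the same waiting voters in both profiles. Consider a round that begins in the same state in both profiles. Each candidate other than $x$ reaches score $1$ at the same weight in both, and $x$ does so no later in $\A^+$ than in $\A$. Hence, either $x$ is selected in $\A^+$, or the same candidate is selected in both profiles and the states agree again. It follows that if $x$ is selected in $\A$, it is selected in the same or an earlier round in $\A^+$. All voters who pay for $x$ in $\A$ are still waiting in that round and pay for $x$ in $\A^+$, too.\medskip

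\noindent\emph{Case 3: $z^*_x=0$ and $g>0$.}
Let $i\in N_x$ be uncovered in $\A$, so $a_i(z^*)=d$. Consider a plan $z\in R_i(x,s)$ for any $s$, and let $\xi=1-d/a_i(z)$. Then $z_x\le\psi(z(A_i))=\tau\xi$. By \eqref{eq:kkt}, we have $\nabla H^+(z^*)\cdot(z-z^*)\le gz_x$. Applying \eqref{eq:bregman} to $H^+$ and using \eqref{eq:gamma}, we get
\[
H^+(z)\le H^+(z^*)+g\tau\xi-\frac{\xi^2}2\le H^+(z^*)+\frac{g^2\tau^2}{2}.
\]
On the other hand, the plan $z^*+ke_x$ with $k=gd/2$ lies in $R_i(y,t)$ for every offer with $y\neq x$, because $z^*_y=0$. Again by \eqref{eq:bregman} and \eqref{eq:gamma},
\[
H^+(z^*+ke_x)\ge H^+(z^*)+gk-\frac{k^2(1+g)}{2d}\ge H^+(z^*)+\frac{g^2d}4.
\]
By \eqref{eq:positive}, voter $i$ is covered in $\A^+$. Since $\tau^2/2<d/4$, all $m$ offers of $x$ precede her other offers, so she pays her entire share for $x$.
\end{proof}

\begin{remark}
\tp is anonymous, and it can be made neutral by averaging over all orders on $C$. The initial weights of Phase~2 do not depend on the order. Neither do the final weights, because a waiting voter keeps the smallest common weight at which one of her candidates has score $1$. So the same weights certify efficiency for all orders. Monotonicity, decomposability, and inequality \eqref{eq:rich} are preserved by averaging, and the set of rich voters is independent of the order. Hence, Theorem~\ref{thm:main} also holds for the averaged rule.
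\end{remark}

\begin{remark}
The proof works for every $d\in[1,n]$ with $\tau=cd/\sqrt n$, and it gives the ratio $3d+50n^{3/2}/d+1$. Larger values of $d$ favor large groups. If $d=n/K$, then at least half the voters of any group of size at least $6n/K$ with a common candidate are rich. By \eqref{eq:rich}, such groups get their average fair share up to a factor of $O(K\sqrt n)$. Under \fut, the loss can be linear even for a group of about $n/3$ voters \citep{ALL24}.
\end{remark}

\section{Approximate Monotonicity}\label{sec:approx}

We finally show that constant approximation ratios are compatible with efficiency if monotonicity is relaxed by an arbitrarily small factor. The basis for this is that the monotonicity violations of \nash are bounded, regardless of how many approvals are added.

\begin{proposition}\label{prop:nash}
\nash is $\frac12$-monotonic.
\end{proposition}

\begin{proof}
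Let $\A^+$ arise from $\A$ by adding $x$ to the ballots of a non-empty set of voters $D$. Let $q=\nash(\A)$ and $p=\nash(\A^+)$, and write $a_i=q(A_i)>0$ and $b_i=p(A_i)$, using the ballots in $\A$. Adding the inequalities \eqref{eq:pf} for the two profiles gives
\[
\sum_{i\notin D}\Big(\frac{a_i}{b_i}+\frac{b_i}{a_i}\Big)+\sum_{i\in D}\Big(\frac{a_i+q_x}{b_i+p_x}+\frac{b_i}{a_i}\Big)\le2n.
\]
Every term of the first sum is at least $2$, so some term of the second sum is at most $2$. For the corresponding voter $i$, this means that
\[
q_x\le\Big(2-\frac{b_i}{a_i}\Big)(b_i+p_x)-a_i=\Big(2-\frac{b_i}{a_i}\Big)p_x-\frac{(a_i-b_i)^2}{a_i}\le2p_x.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:approx}
For every $\varepsilon\in(0,\frac12]$, there is a rule $f_\varepsilon$ that is efficient and $(1-\varepsilon)$-monotonic and that satisfies $\frac2\varepsilon$-AFS and $\frac2\varepsilon$-core. Moreover, additional approvals can only reduce the share of a candidate that receives at least $1-\varepsilon$ both before and after the change.
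\end{theorem}

\begin{proof}
The case $m=1$ is trivial, so let $m\ge2$. Let $g(\A,x)$ be the largest share that \nash gives to $x$ in any profile obtained from $\A$ by deleting $x$ from zero or more ballots. By definition, $g(\A,x)$ does not decrease when $x$ gains approvals. By Proposition~\ref{prop:nash},
\begin{equation}\label{eq:envelope}
\nash(\A,x)\le g(\A,x)\le2\,\nash(\A,x).
\end{equation}

We next choose a candidate that absorbs the unused budget. We compare distributions $p$ lexicographically by the key $(\prod_iu_i(p),p)$, so \nash returns the best distribution. Let $\kappa(x)$ be the largest key of a distribution with $p_x=0$. The \emph{leader} is the candidate that minimizes $\kappa$, with ties broken by the order on $C$. The key $\kappa(x)$ is smaller than the optimal key exactly if \nash funds $x$, so \nash funds the leader. If $x$ gains approvals, then $\kappa(x)$ is unchanged and no other value $\kappa(y)$ decreases. A leader who gains approvals thus remains the leader.

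The rule $f_\varepsilon$ gives $\frac\varepsilon2g(\A,x)$ to every candidate $x$ other than the leader, and it gives the rest to the leader. By \eqref{eq:envelope}, the other candidates receive at most $\varepsilon$ in total, so the leader receives at least $1-\varepsilon\ge\varepsilon$.

This rule funds the same candidates as \nash and is therefore efficient. It gives each candidate at least $\frac\varepsilon2$ times its share under \nash, so it satisfies $\frac2\varepsilon$-AFS and $\frac2\varepsilon$-core. Finally, let $x$ gain approvals. If $x$ is the leader in neither profile, its share does not decrease by the monotonicity of $g$. If it becomes the leader, its share moves from at most $\varepsilon$ to at least $1-\varepsilon$. If it was the leader before, its share is at least $1-\varepsilon$ in both profiles.
\end{proof}

\section{Conclusion}

We have studied how fair an efficient and monotonic distribution rule can be. Efficient rules that always fund the approval winner are limited to a linear approximation ratio to AFS and core. The threshold payment rule shows that this limit is not imposed by the axioms, as it achieves a ratio of $O(n^{3/4})$ while being exactly efficient, monotonic, and decomposable. If monotonicity may fail by a factor of $1-\varepsilon$, the ratio drops to $2/\varepsilon$.

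The main open problem is to determine the best ratio under exact monotonicity. We know of no lower bound that grows with $n$. Our analysis is limited by Lemma~\ref{lem:key}, whose proof needs small thresholds, so a constant ratio is likely to require a new idea. It is also open whether a sublinear ratio is possible when we additionally require the ranked population consistency of \citet{ALL24}.

\clearpage
\appendix

\section{Omitted Proof From Section~\ref{sec:tp}}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We write $P=a_v(p)$, $Q=a_v(q)$, and $h=q_x-\sigma(q)\ge0$. Note that $i\neq v$, that $P,Q\ge d$, and that $z_x\le\tau$ for all $z\in R$. Since $p$ maximizes $H$ on the convex set $R$, we have $\nabla H(p)\cdot(z-p)\le0$ for all $z\in R$. So \eqref{eq:bregman} yields
\begin{equation}\label{eq:loss}
H(z)\le H(p)-\gamma\Big(\frac{a_i(z)}{a_i(p)}\Big)-\gamma\Big(\frac{a_v(z)}{P}\Big)\qquad\text{for all }z\in R.
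\end{equation}

We will also need that the threshold changes slowly. If $z\in R$ and $z'_x=\sigma(z')$, then
\begin{equation}\label{eq:threshold}
z_x-z'_x\le2\tau\Big(1-\frac{a_i(z')}{a_i(z)}\Big)^+.
\end{equation}
To see this, assume that $z_x>z'_x$, and let $b=z(A_i\setminus\{x\})$ and $b'=z'(A_i\setminus\{x\})$. Then $0<z_x-z'_x\le s(\psi(b)-\psi(b'))$, so $b>b'$ and
\[
z_x-z_x'\le\frac{\tau d\,(b-b')}{(d+b)(d+b')}\le\frac{\tau(b-b')}{d+b}.
\]
Now \eqref{eq:threshold} follows from $b-b'\le a_i(z)-a_i(z')$ and $d+b=a_i(z)-z_x\ge a_i(z)/2$.

The rest of the proof consists of three claims. The first two bound $H^+$ on $R$ from above, and the third exhibits a plan in $R'$ that exceeds this bound.\medskip

\noindent\textbf{Claim 1:} $\displaystyle\max_{z\in R}H^+(z)\le H(p)+\frac{p_x}{P}+\frac{4\tau^2}{P^2}$.\medskip

Let $z\in R$, $r_i=a_i(z)/a_i(p)$, and $r_v=a_v(z)/P$. By \eqref{eq:threshold} with $z'=p$,
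\[
\ln\Big(1+\frac{z_x}{a_v(z)}\Big)\le\frac{z_x}{P}+\frac{z_x}P\Big(\frac1{r_v}-1\Big)\le\frac{p_x}P+\frac{2\tau}P\Big(1-\frac1{r_i}\Big)^++\frac\tau P\Big(\frac1{r_v}-1\Big)^+.
\]
In view of \eqref{eq:loss}, it suffices to show that
\[
\frac{2\tau}P\Big(1-\frac1{r_i}\Big)^+-\gamma(r_i)\le\frac{2\tau^2}{P^2}
\qquad\text{and}\qquad
\frac\tau P\Big(\frac1{r_v}-1\Big)^+-\gamma(r_v)\le\frac{2\tau^2}{P^2}.
\]
We use that $\frac{2\tau}P\xi-\frac{\xi^2}2\le\frac{2\tau^2}{P^2}$ for all real $\xi$. Together with \eqref{eq:gamma}, this gives the first inequality by taking $\xi=(1-1/r_i)^+$. It gives the second one for $r_v\ge\frac12$ by taking $\xi=(1-r_v)^+$. If $r_v<\frac12$, we instead use $Pr_v\ge d$ and get
\[
\frac\tau P\Big(\frac1{r_v}-1\Big)\le\frac\tau d(1-r_v)\le c\,(1-r_v)\le\frac{(1-r_v)^2}2\le\gamma(r_v).
\]

\noindent\textbf{Claim 2:} $\displaystyle\max_{z\in R}H^+(z)\le H(q)+\frac{\sigma(q)+h/2}{Q}+\frac{4\tau^2}{Q^2}$.\medskip

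We start with two consequences of the optimality of $q$ in $R'$. Raising $q_x$ keeps the plan in $R'$, so $\partial_xH(q)\le0$, that is, $\sum_{j\in N_x}1/a_j(q)\le1$. Scaling $q$ down also keeps it in $R'$, as $R'$ is convex and contains $0$. Thus $\nabla H(q)\cdot q\ge0$, which means that $q(C)\le\sum_jq(A_j)/a_j(q)\le n$. In particular, $Q\le d+n\le2n$.

Let $\bar q=q-he_x$. As $\sigma$ does not depend on the coordinate $x$, we have $\bar q_x=\sigma(\bar q)=\sigma(q)$ and hence $\bar q\in R$. Moreover, $a_v(\bar q)=Q$ because $x\notin A_v$. For each $j\in N_x$, it holds that $a_j(q)-h\ge d$, so
\[
\ln\Big(1-\frac h{a_j(q)}\Big)\ge-\frac h{a_j(q)-h}\ge-\frac h{a_j(q)}\Big(1+\frac hd\Big).
\]
Summing over $j\in N_x$ shows that
\[
H(\bar q)\ge H(q)+h-h\Big(1+\frac hd\Big)\ge H(p)-\frac{h^2}d.
\]
By \eqref{eq:loss}, both $\gamma(a_i(\bar q)/a_i(p))$ and $\gamma(Q/P)$ are therefore at most $h^2/d$.

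The first of these bounds, together with \eqref{eq:gamma} and \eqref{eq:threshold} for $z=p$ and $z'=\bar q$, gives
\[
p_x-\sigma(q)\le2\tau\cdot h\sqrt{2/d}\le3ch.
\]
If $Q>P$, the second bound and \eqref{eq:gamma} give $(Q/P-1)^2\le2\frac QP\cdot\frac{h^2}d\le\frac{4nh^2}{d^2}$. By the choice of $\tau$, we thus have in any case that
\[
\tau\Big(\frac QP-1\Big)^+\le2ch.
\]
Since $p_x\le\tau$, we conclude that
\[
\frac{p_x}P=\frac{p_x}Q+\frac{p_x}Q\Big(\frac QP-1\Big)\le\frac{\sigma(q)+5ch}{Q}.
\]
Similarly, $\frac\tau P\le\frac{\tau+2ch}Q$. Applying this twice and using $\frac\tau P,\frac\tau Q\le c$ yields
\[
\frac{\tau^2}{P^2}\le\frac\tau P\cdot\frac\tau Q+\frac{2c^2h}Q\le\frac{\tau^2}{Q^2}+\frac{4c^2h}Q.
\]
Claim~2 now follows from Claim~1 because $H(p)\le H(q)$ and $5c+16c^2<\frac12$.\medskip

\noindent\textbf{Claim 3:} Some plan in $R'$ has a larger value of $H^+$ than all plans in $R$.\medskip

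If $h>Q/6$, then $q$ itself is such a plan, since
\[
H^+(q)\ge H(q)+\ln\tfrac76>H(p)+c\ge H(p)+\frac\tau d\ge\max_{z\in R}H^+(z).
\]
So assume that $h\le Q/6$. We will move from $q$ along a curve that raises the funding of $x$. Let $b=q(A_i\setminus\{y\})\ge q_x>0$ and $\rho=q_y/\psi(b)\in[0,t]$. For $k\ge-q_x$, we define
\[
q^k=q+ke_x+\eta(k)e_y,\qquad\text{where}\quad\eta(k)=\rho\big(\psi(b+k)-\psi(b)\big).
\]
The $y$-coordinate of $q^k$ is $\rho\,\psi(b+k)$, so $q^k\in R'$. With $\theta=\rho\,\psi'(b)\in[0,c]$, we have
\[
\eta(k)=\theta k\cdot\frac{d+b}{d+b+k}.
\]
Let $g_x=\partial_xH(q)$ and $g_y=\partial_yH(q)$. The function $k\mapsto H(q^k)$ has a maximum at the interior point $k=0$, so $g_x+\theta g_y=0$. As $-1\le g_x\le0$, it follows that $\theta g_y\in[0,1]$.

We now let $k\ge0$ and expand $H(q^k)$ by \eqref{eq:bregman}. The linear term is
\[
kg_x+\eta(k)g_y=-\theta g_y\cdot\frac{k^2}{d+b+k}\ge-\frac{k^2}d.
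\]
For the remaining term, note that $0\le\eta(k)\le\theta k$. Using \eqref{eq:gamma}, the inequality $(\xi+\xi')^2\le2\xi^2+2\xi'^2$, and $a_j(q)\ge d$, we obtain
\begin{align*}
\sum_{j\in N}\gamma\Big(\frac{a_j(q^k)}{a_j(q)}\Big)
&\le\sum_{j\in N_x}\frac{k^2}{a_j(q)^2}+\sum_{j\in N_y}\frac{\theta^2k^2}{a_j(q)^2}\\
&\le\frac{k^2}d\big(1+g_x+\theta^2(1+g_y)\big)\le\frac{k^2}d(1+\theta^2+\theta)\le\frac{2k^2}d.
\end{align*}
Hence, $H(q^k)\ge H(q)-3k^2/d$.

Next, we bound the gain from the new approval. Let $X=q^k_x=\sigma(q)+h+k$. Since $a_v(q^k)\le Q+k$ and $\ln(1+\xi)\ge\frac\xi{1+\xi}$, it holds that
\[
\ln\Big(1+\frac X{a_v(q^k)}\Big)\ge\frac X{Q+k+X}\ge\frac XQ-\frac{(X+k)^2}{Q^2}\ge\frac XQ-\frac{3\tau^2+3h^2+12k^2}{Q^2}.
\]
Here, $3h^2/Q^2\le\frac h{2Q}$ because $h\le Q/6$, and $12k^2/Q^2\le12k^2/d$ because $Q\ge d\ge1$. Altogether,
\[
H^+(q^k)\ge H(q)+\frac{\sigma(q)+h/2}Q+\frac kQ-\frac{15k^2}d-\frac{3\tau^2}{Q^2}.
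\]
For $k=\frac d{30Q}$, we have $\frac kQ-\frac{15k^2}d=\frac d{60Q^2}$. Combining this with Claim~2 and $\tau^2\le d/625$, we get
\[
H^+(q^k)-\max_{z\in R}H^+(z)\ge\frac1{Q^2}\Big(\frac d{60}-7\tau^2\Big)>0.
\]
This proves Claim~3 and hence the lemma.
\end{proof}

\end{document}
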